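# Chord diagrams and the top cohomology of moduli spaces of curves of level two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute, in every genus $g\ge 2$, the rational cohomology of the moduli space of curves with level 2 structure in its top degree $4g-5$. It is generated by symplectic bases of $\mathbb F_2^{2g}$ subject to shuffle relations, and its dimension is $|\mathrm{Sp}_{2g}(\mathbb F_2)|/\big(g(4^g-1)\big)$. Thus the lower bound of Fullarton and Putman, which was expected not to be sharp, is attained at level 2. We show that it is attained at no other level. As an application, the moduli spaces of Prym curves and of even and odd spin curves have no rational cohomology in degree $4g-5$.

**Contents.** Introduction. I. Ribbon graphs with level structure. II. Apartments and shuffles. III. Level two. IV. Higher levels. A. The boundary complex in genus two.

## Introduction

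Most of the cohomology of moduli spaces of curves lies outside the stable range, and very little of it has been determined. By a theorem of Harer [Ha], the last degree in which a finite index subgroup of the mapping class group $\mathrm{Mod}_g$, $g\geq 2$, can have rational cohomology is $4g-5$. For $\mathrm{Mod}_g$ itself this top group vanishes, as shown by Church, Farb and Putman [CFP] and by Morita, Sakasai and Suzuki [MSS].

The level subgroups behave differently. Let $\mathrm{Mod}_g(\ell)$ be the kernel of $\mathrm{Mod}_g\to \mathrm{Sp}_{2g}(\mathbb Z/\ell)$, and let $p$ be a prime dividing $\ell$. Fullarton and Putman [FP] constructed a surjection from $H^{4g-5}(\mathrm{Mod}_g(\ell);\mathbb Q)$ onto a quotient $\mathrm{St}^{\mathrm{ns}}(\mathbb F_p^{2g})$ of the Steinberg module of $\mathrm{SL}_{2g}(\mathbb F_p)$. They deduced that

$$
\dim H^{4g-5}(\mathrm{Mod}_g(\ell);\mathbb Q)\ \ge\ d_g(p):=\frac{|\mathrm{Sp}_{2g}(\mathbb F_p)|}{g\,(p^{2g}-1)}=\frac{p^{g^2}}{g}\prod_{k=1}^{g-1}(p^{2k}-1). \tag{1}
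$$

Brendle, Broaddus and Putman [BBP] extended the bound to surfaces with punctures and boundary. Bergvall [Be] studied level 2 in genus 3 by means of plane quartics. The true size of these groups was left open. In the introduction to [FP], the authors state that they expect (1) not to be sharp, even when $\ell$ is prime.

The purpose of this paper is to settle the question of sharpness for all $g$ and $\ell$. Our main result (Theorem III.5) is an isomorphism of $\mathrm{Sp}_{2g}(\mathbb F_2)$-modules

$$
H^{4g-5}(\mathrm{Mod}_g(2);\mathbb Q)\ \cong\ \mathrm{St}^{\mathrm{ns}}(\mathbb F_2^{2g}),\qquad g\ge 2,
$$

together with a presentation of this space. So (1) is an equality for $\ell=2$; Table 1 lists the first values. This is a counterpart, for mapping class groups, of the computation by Lee and Szczarba [LS] of the top cohomology of the level 3 subgroup of $\mathrm{SL}_n(\mathbb Z)$. We also prove (Theorem IV.3) that (1) is strict for every $\ell\ge3$ and every $g\ge2$.

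| $g$ | 2 | 3 | 4 |
|---|---|---|---|
| degree $4g-5$ | 3 | 7 | 11 |
| dimension | 24 | 7680 | 46448640 |

*Table 1. Top Betti numbers of $\mathrm{Mod}_g(2)$.*

The main result determines the top cohomology of every group between $\mathrm{Mod}_g(2)$ and $\mathrm{Mod}_g$. In particular (Corollary III.7), the vanishing theorem of [CFP, MSS] holds for the moduli spaces of Prym curves and of spin curves.

Our starting point is Broaddus's description [Br] of the dualizing module of $\mathrm{Mod}_g$ by chord diagrams. He showed that all diagrams can be reduced to diagrams of one shape, a chain. We carry out such a reduction relative to a *cut*, that is, an interval in the circle of the diagram. A cut defines a linear form on the homology of the surface, and the outcome of the reduction is given by a formula involving only this form and the homology classes of the chords (Theorem III.1). The decisive point is that a chain can be folded so that any prescribed set of its chords crosses a cut. Over $\mathbb F_2$ this realizes every linear form, so a single fixed form suffices to expand all diagrams.

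## I. Ribbon graphs with level structure

### I.1. Basic definitions

Fix $\ell\ge2$. Let $W$ be a free $\mathbb Z/\ell$-module of rank $2g\geq 2$ with a perfect alternating form $\langle\,,\rangle$.

A *ribbon graph* is a finite connected graph $\Gamma$ with a cyclic order on the half-edges at each vertex. It thickens to an oriented surface $S(\Gamma)$. The intersection form on $H_1(\Gamma)=H_1(\Gamma;\mathbb Z/\ell)$ is perfect if and only if $\partial S(\Gamma)$ is connected.

**Definition I.1.** A *$W$-graph* is a ribbon graph $\Gamma$ with an isometry $H_1(\Gamma)\cong W$ and a total order on its edges. A *$W$-diagram* is a $W$-graph with one vertex. Its $2g$ edges are called *chords*.

If $e$ is an edge of a $W$-graph $\Gamma$ which is not a loop, then the contraction $\Gamma/e$ is again a $W$-graph.

**Definition I.2.** The space $\mathcal D(W)$ is the $\mathbb Q$-vector space generated by the isomorphism classes $[D]$ of $W$-diagrams, subject to the following relations.

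- **(R1)** Reordering the chords multiplies $[D]$ by the sign of the permutation.
- **(R2)** If $E$ is a $W$-graph with edges $e_0,\dots,e_{2g}$ and two vertices, neither of them univalent, then
$$\partial E:=\sum_{e_i\text{ not a loop}}(-1)^i\,[E/e_i]=0 .$$

**Proposition I.3.** *For $g\ge 2$ and $W=H_1(\Sigma_g;\mathbb Z/\ell)$, there is an $\mathrm{Sp}(W)$-equivariant isomorphism*
$$H^{4g-5}(\mathrm{Mod}_g(\ell);\mathbb Q)\cong\mathcal D(W).$$

*Proof.* Let $\mathrm{St}_g$ be the rational reduced homology, in degree $2g-2$, of the curve complex of the closed surface $\Sigma_g$. We use two known facts.

1. Harer's duality identifies $H^{4g-5}(\mathrm{Mod}_g(\ell);\mathbb Q)$ equivariantly with the coinvariants of $\mathrm{Mod}_g(\ell)$ in $\mathrm{St}_g$. See [Ha] and [FP, §2].
2. As a module over the mapping class group $\mathrm{Mod}_{g,1}$ of $(\Sigma_g,*)$, we have $\mathrm{St}_g=F_0/\partial F_1$. Here $F_k$ is spanned by the oriented systems of $2g+k$ arcs based at $*$ which cut $\Sigma_g$ into discs. The map $\partial$ is the alternating sum of those deletions of one arc which preserve this property. See [Br, §§2–3].

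The graph dual to a system in $F_k$ is a spine of $\Sigma_g\setminus *$ with $k+1$ vertices, all of valence at least 3. Deleting an arc contracts the dual edge. Since $\mathrm{Mod}_{g,1}\to\mathrm{Sp}(W)$ is onto, the orbits of its kernel on ordered arc systems correspond to the isomorphism classes of such $W$-graphs.

This gives Definition I.2, except that (R2) also allows a bivalent vertex. In that case $\partial E$ has two terms, which cancel by (R1). ∎

If $m\geq 2$ divides $\ell$, then reducing the isometries modulo $m$ gives a surjection $\mathcal D(W)\to\mathcal D(W/mW)$.

### I.2. Words and cuts

Reading the half-edges around the vertex, we write a diagram as a cyclic word in which each letter occurs twice. The oriented chords form a basis of $W$. Two chords have intersection number $\pm1$ if they *interlace*, that is, appear in the pattern $x\dots y\dots x\dots y$. Otherwise they are orthogonal.

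Let $D=(UV)$ with $U$ and $V$ nonempty. The *splitting of $D$ along $U$* is the $W$-graph $E$ with vertices $(eU)$ and $(eV)$, where $e$ is a new edge. We have $E/e=D$. The other non-loop edges of $E$ are the letters $x$ common to $U$ and $V$. Writing $U=U'xU''$ and $V=V'xV''$, we get

$$
E/x=(e\,V'\,U''\,e\,U'\,V''). \tag{2}
$$

Call an interval of a word *closed* if it contains both occurrences of each of its letters.

**Lemma I.4.** *If the word of $D$ has a nonempty proper closed interval, then $[D]=0$.*

*Proof.* For the splitting $E$ along this interval, $\partial E=\pm[D]$. ∎

**Definition I.5.** A *cut* of a $W$-graph is an interval $A$ of half-edges at one vertex. Its *form* $\beta\in W^*$ assigns to a 1-cycle the net flow leaving that vertex through the half-edges in $A$.

For a diagram, $\beta$ equals $1$ on a chord which starts in $A$ and ends outside $A$. It vanishes on chords with both ends, or neither end, in $A$.

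A cut of a two-vertex graph induces a cut of each contraction: if the contracted edge has a half-edge in $A$, we replace that half-edge by the remaining half-edges of the other vertex. Since a cycle has net flow zero at the other vertex, *the form of a cut is unchanged by contraction*.

### I.3. Frames and chain diagrams

**Definition I.6.** A *frame* of $W$ is a sequence $h=(h_1,\dots,h_g)$ of pairs $h_j=(a_j,b_j)$ which constitute a symplectic basis, with $\langle a_j,b_j\rangle=1$. Its *form* $\beta_h\in W^*$ is given by $\beta_h(a_j)=1$ and $\beta_h(b_j)=0$ for all $j$. A frame with form $\beta$ is called a *$\beta$-frame*.

To a frame we attach the basis

$$
v(h)=(v_1,\dots,v_{2g})=(a_1,\ b_1,\ a_2-a_1,\ b_2,\ \dots,\ a_g-a_{g-1},\ b_g).
$$

It is a *chain*: $\langle v_i,v_{i+1}\rangle=1$, and $\langle v_i,v_j\rangle=0$ for $|i-j|>1$. Every chain basis comes from a unique frame, namely $a_j=v_1+v_3+\dots+v_{2j-1}$ and $b_j=v_{2j}$. The form $\beta_h$ is the first coordinate function $v_1^*$.

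**Definition I.7.** Put $P_1=x_1$ and $P_{k+1}=P_k\,x_{k+1}\,x_k$. Consider the word

$$
P_{2g}\,x_{2g}=x_1\,x_2x_1\,x_3x_2\cdots x_{2g}x_{2g-1}\,x_{2g}.
$$

Here $x_i$ and $x_j$ interlace exactly when $|i-j|=1$. Orient $x_1$ from its first occurrence to its second. Orient the other chords so that the integral intersection numbers $x_i\cdot x_{i+1}$ equal $1$.

The *chain diagram* $C(h)$ is this word with the order $x_1<\dots<x_{2g}$ and the isometry $x_i\mapsto v_i$, where $v=v(h)$. We write $c(h)=[C(h)]\in\mathcal D(W)$.

The first letter of $C(h)$ is a cut with form $\beta_h$.

## II. Apartments and shuffles

In this section and the next, $\ell=p$ is prime.

### II.1. The Steinberg module of a vector space

For a basis $w_1,\dots,w_n$ of a vector space $V$ over $\mathbb F_p$, let $\mathrm{Fl}(w_1,\dots,w_n)$ be the complete flag spanned by its initial segments. The *apartment class* is the formal sum

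$$
[w_1,\dots,w_n]=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,\mathrm{Fl}(w_{\sigma(1)},\dots,w_{\sigma(n)}).
$$

The *Steinberg module* $\mathrm{St}(V)$ is the $\mathbb Q$-span of these classes. It is the top homology of the Tits building of $V$. A sequence which is not a basis is given the class $0$. The following properties are standard; see [LS, §3] and [Bn, §IV.5].

- **(A1)** For nonzero $w_0,\dots,w_n$, we have $\sum_i(-1)^i[w_0,\dots,\widehat{w_i},\dots,w_n]=0$.
- **(A2)** For a hyperplane $Z\subset V$, the classes $[w_1,\dots,w_n]$ with $w_2,\dots,w_n\in Z$ span $\mathrm{St}(V)$. Indeed, by the Solomon–Tits theorem, the apartments containing any fixed complete flag span.
- **(A3)** Concatenation of bases defines a product $\mathrm{St}(V_1)\otimes\mathrm{St}(V_2)\to\mathrm{St}(V_1\oplus V_2)$.
- **(A4)** Passing to annihilators gives an isomorphism $\mathrm{St}(V)\cong\mathrm{St}(V^*)$. It takes the class of a basis to that of the dual basis, up to a sign depending only on $n$.

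**Definition II.1** ([FP]). An apartment class in $\mathrm{St}(W)$ is *separated* if its basis is the union of two nonempty, mutually orthogonal subsets. The quotient of $\mathrm{St}(W)$ by the span of the separated classes is denoted $\mathrm{St}^{\mathrm{ns}}(W)$.

For a diagram $D$, let $\alpha(D)\in\mathrm{St}(W)$ be the class of the ordered basis given by its chords. It does not depend on how the chords are oriented.

**Lemma II.2.** *If a two-vertex $W$-graph $E$ has at least two non-loop edges, then*
$$\sum_{e_i\text{ not a loop}}(-1)^i\alpha(E/e_i)=0\quad\text{in }\mathrm{St}(W).$$
*Moreover, $\alpha$ induces an $\mathrm{Sp}(W)$-equivariant map $\psi:\mathcal D(W)\to\mathrm{St}^{\mathrm{ns}}(W)$.*

*Proof.* Orient the edges, and let $e_i^*\in W^*$ give the coefficient of $e_i$ in a cycle. Each edge of $E$ lies on a cycle, so $e_i^*\neq0$.

If $e_i$ is not a loop, the forms $e_j^*$ with $j\ne i$ are the basis dual to the chords of $E/e_i$. If $e_i$ is a loop, they all vanish on $e_i$ and so are not a basis. The identity now follows from (A1) in $W^*$ and (A4).

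If $E$ in (R2) has only one non-loop edge $e$, then $\alpha(E/e)$ is separated. Hence $\psi$ is well defined. ∎

The map $\psi$ is the map of Fullarton and Putman, written in terms of dual graphs.

### II.2. Generic flags

Fix a nonzero $\beta\in W^*$.

**Definition II.3.** A complete flag $V_1\subset\dots\subset V_{2g}=W$ is *$\beta$-generic* if it equals $\mathrm{Fl}(a_1,b_1,\dots,a_g,b_g)=\mathrm{Fl}(v(h))$ for a $\beta$-frame $h$.

In such a flag, $V_{2j}$ is nondegenerate and the radical of $V_{2j-1}$ is spanned by $a_j$. The flag determines $h$. Indeed, $a_j$ is the vector in this radical with $\beta(a_j)=1$. Then $b_j$ is the vector in the plane $V_{2j}\cap V_{2j-2}^\perp$ with $\beta(b_j)=0$ and $\langle a_j,b_j\rangle=1$.

Let $\mathcal F_\beta$ be the $\mathbb Q$-vector space with basis the $\beta$-frames. Discarding the non-generic flags defines a linear map

$$
\pi_\beta:\mathrm{St}(W)\to\mathcal F_\beta .
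$$

Suppose a $\beta$-frame is written as a concatenation $h=h'h''$ of two nonempty sequences of pairs. Then $h'$ and $h''$ are frames of the subspaces they span. We denote by $\operatorname{sh}(h',h'')\in\mathcal F_\beta$ the sum of all shuffles of these two sequences. Let $\mathrm{Sh}_\beta\subset\mathcal F_\beta$ be the span of all such sums.

Call an apartment class *$\beta$-null* if its basis has a nonempty subset which lies in $\ker\beta$ and is orthogonal to the other basis vectors. Such a class is separated, because $\beta\ne0$.

**Lemma II.4.**

(a) *The map $\pi_\beta$ kills $\beta$-null classes.*

(b) *For a $\beta$-frame $h$, we have $\pi_\beta[v(h)]=h$.*

(c) *For a $\beta$-frame $h=h'h''$, we have $\pi_\beta\big([v(h')]\cdot[v(h'')]\big)=\operatorname{sh}(h',h'')$.*

*Proof.* Suppose that $\mathrm{Fl}(w_1,\dots,w_{2g})$ is generic. If $w_k\perp V_{k-1}$, then $w_k$ lies in the radical of $V_k$, so it is a nonzero multiple of some $a_j$. Therefore

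$$
\text{for each }k,\text{ either }\beta(w_k)\ne0\text{ or }\langle w_i,w_k\rangle\ne0\text{ for some }i<k. \tag{3}
$$

In (a), for any ordering of the basis, the first vector taken from the given subset violates (3).

In (b), condition (3) forces the order $v_1,v_2,\dots,v_{2g}$.

In (c), condition (3) forces each of the two chains to appear in its own order. Since $V_{2j}$ is nondegenerate, it must contain an even number of vectors of each chain. So the ordering is a shuffle of consecutive pairs. Conversely, such a shuffle is an even permutation, and its flag is the flag of the corresponding shuffle of $h'$ and $h''$. ∎

### II.3. The nonseparated quotient

Fullarton and Putman showed that chains span $\mathrm{St}^{\mathrm{ns}}(W)$ [FP, §3]. We need a version in which $\beta$ is fixed.

**Lemma II.5.** *The space $\mathrm{St}(W)$ is spanned by the $\beta$-null classes and the classes $[v(h)]$ of $\beta$-frames.*

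*Proof.* Call a class $[v_1,\dots,v_k]\cdot[z]$ *$k$-adapted* if the following hold.

- The vectors $v_1,\dots,v_k$ satisfy the relations of a chain.
- We have $\beta(v_1)=1$ and $\beta(v_i)=0$ for $i>1$.
- The sequence $z$ is a basis of a subspace $Z\subset\ker\beta$ orthogonal to $v_1,\dots,v_{k-1}$.

By (A2), the 1-adapted classes span. Consider a $k$-adapted class with $k<2g$. If $v_k\perp Z$, the class is $\beta$-null. Otherwise, apply (A2) to the hyperplane $Z\cap v_k^\perp$ of $Z$ and rescale the vector outside it. This writes the class as a combination of $(k+1)$-adapted ones. Finally, the $2g$-adapted classes are the $[v(h)]$. ∎

**Proposition II.6.** *The map $\pi_\beta$ induces an isomorphism*
$$\mathrm{St}^{\mathrm{ns}}(W)\cong\mathcal F_\beta/\mathrm{Sh}_\beta .$$
*This space has dimension $d_g(p)$.*

*Proof.* By Lemmas II.4 and II.5, $\pi_\beta$ is onto and its kernel is spanned by the $\beta$-null classes. These are separated. It remains to show that the images of the separated classes span $\mathrm{Sh}_\beta$.

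Let $W=W'\oplus W''$ be a nontrivial orthogonal decomposition. If $\beta$ vanishes on a summand, then $\mathrm{St}(W')\cdot\mathrm{St}(W'')$ is spanned by $\beta$-null classes. Otherwise, apply Lemma II.5 to both summands. The product is then spanned by $\beta$-null classes and by the classes in Lemma II.4(c). All classes in Lemma II.4(c) are separated. This proves the isomorphism.

The group $\mathrm{Sp}(W)$ is simply transitive on frames and transitive on nonzero forms. So the stabilizer of $\beta$ is simply transitive on $\beta$-frames, and their number is $|\mathrm{Sp}(W)|/(p^{2g}-1)$.

The group $S_g$ acts freely on $\beta$-frames by permuting the pairs, and each shuffle sum is supported on one orbit. By Ree's theorem [Re, Ch. 3], the span of an orbit modulo shuffles is dual to the multilinear part of the free Lie algebra on $g$ generators. Thus each orbit of $g!$ frames contributes $(g-1)!$ to the dimension. ∎

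**Remark II.7.** The dimension was first computed in [FP], by a different method. The numerical examples following the main theorem in the arXiv version of that paper do not all agree with its formula. For instance, they list $11520$ for $g=3$ and $\ell=2$, where the formula gives $7680$. Proposition II.6 confirms the formula.

## III. Level two

### III.1. Expansion along a cut

We keep an arbitrary prime $p$ for the moment. For $\beta\neq0$, let

$$
\Phi_\beta:\mathrm{St}(W)\to\mathcal D(W)
$$

be the composite of $\pi_\beta$ with the map $h\mapsto c(h)$. The next theorem refines Broaddus's reduction to chains [Br, §4].

**Theorem III.1.** *If a $W$-diagram $D$ has a cut with form $\beta\ne0$, then*
$$[D]=\Phi_\beta(\alpha(D)).$$

*Proof.* Keep $\beta$ fixed and put $\Delta(D)=[D]-\Phi_\beta(\alpha(D))$ for every diagram $D$. Reordering the chords changes $\Delta(D)$ only by a sign. Relation (R2) and Lemma II.2 give the following rule.

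> $(*)$ Suppose $D=(UV)$, where $U$ and $V$ have a common letter, and let $E$ be the splitting along $U$. Then $\Delta(D)$ is a signed sum of the $\Delta(E/x)$, over the common letters $x$.

Call a diagram *$k$-normal* if its word can be written as $P_k\,A\,x_k\,B$ so that the cut consisting of the first letter has form $\beta$. We show by descending induction on $k$ that $\Delta$ vanishes on $k$-normal diagrams.

If $k=2g$, then up to the order of the chords $D=C(h)$ for a $\beta$-frame $h$. So $\Delta(D)=0$ by Lemma II.4(b).

Let $k<2g$. Suppose first that $A$ and $B$ have no common letter. Then one of them is a nonempty closed interval, so $[D]=0$ by Lemma I.4. The chords of this interval are orthogonal to all other chords, and they do not meet the cut. Hence $\alpha(D)$ is $\beta$-null, and $\Delta(D)=0$.

Suppose next that $A$ and $B$ have a common letter. The splitting $E$ along $A$ has vertices $(eA)$ and $(P_k\,e\,x_k\,B)$. The first letter of $P_k$ is a cut of $E$ with form $\beta$. Write $x_{k+1}=e$. For $A=A'xA''$ and $B=B'xB''$, formula (2) gives

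$$
E/x=\big(P_k\,x_{k+1}\,x_k\;B'A''\;x_{k+1}\;A'B''\big).
$$

Contraction preserves the form of the cut, so this diagram is $(k+1)$-normal. Rule $(*)$ completes the induction.

Finally, let $D=(AB)$ be any diagram in which $A$ is a cut with form $\beta$. Since $\beta\neq0$, the words $A$ and $B$ have a common letter. Let $E$ be the splitting along $A$, and take as a cut of $E$ the half-edge $e$ at the vertex $(eB)$. It induces the cut $A$ on $E/e=D$, so its form is $\beta$. The other contractions $(e\,B'A''\,e\,A'B'')$ are therefore 1-normal. By $(*)$, $\Delta(D)=0$. ∎

Any single half-edge of a diagram is a cut with nonzero form. So we recover the following consequence of Broaddus's theorem.

**Corollary III.2.** *The space $\mathcal D(W)$ is spanned by the classes $c(h)$, where $h$ runs over all frames.* ∎

**Corollary III.3.** *For each $\beta\neq0$, the map $\Phi_\beta$ induces a map $s_\beta:\mathrm{St}^{\mathrm{ns}}(W)\to\mathcal D(W)$ with $\psi\circ s_\beta=\mathrm{id}$.*

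*Proof.* By Proposition II.6, we must check that $h\mapsto c(h)$ kills each $\operatorname{sh}(h',h'')$. Write $C(h')=(x_1B')$ and $C(h'')=(y_1B'')$. Form the $W$-diagram

$$
D=(x_1\,y_1\,B''\,B'),
$$

keeping the orientations and the homology classes of all chords. The interval $y_1B''$ is closed, so $[D]=0$. The cut $x_1y_1$ has form $\beta$, and $\alpha(D)=[v(h')]\cdot[v(h'')]$. By Theorem III.1 and Lemma II.4(c), the image of $\operatorname{sh}(h',h'')$ equals $[D]=0$.

The identity $\psi s_\beta=\mathrm{id}$ holds on the classes $[v(h)]$ of $\beta$-frames, and these span $\mathrm{St}^{\mathrm{ns}}(W)$. ∎

### III.2. Folding a chain

**Lemma III.4.** *For every $n\geq1$ and every $I\subset\{1,\dots,n\}$, there is a word $A\,|\,B$, containing each of $x_1,\dots,x_n$ twice, such that:*

1. *$x_i$ and $x_j$ interlace if and only if $|i-j|=1$;*
2. *$x_i$ occurs in both $A$ and $B$ if and only if $i\in I$.*

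*Proof.* We add the letters one at a time, always keeping an occurrence of the newest letter next to the bar. Start with $x_1\,|\,x_1$ if $1\in I$, and with $|\,x_1x_1$ otherwise. To add $y=x_{k+1}$, take an occurrence of $x=x_k$ next to the bar and substitute as follows:

$$
\begin{array}{lll}
k+1\notin I: & \quad |\,x\ \longmapsto\ |\,y\,x\,y, & \quad x\,|\ \longmapsto\ y\,x\,y\,|\,;\\[2pt]
k+1\in I: & \quad |\,x\ \longmapsto\ y\,|\,x\,y, & \quad x\,|\ \longmapsto\ y\,x\,|\,y.
\end{array}
$$

In each case $y$ interlaces only $x$ and has an occurrence next to the bar. The old letters keep their order and their sides. ∎

For example, $n=4$ and $I=\{1,4\}$ give $x_1x_4\,|\,x_3x_4x_2x_3x_1x_2$.

We can now prove the main result.

**Theorem III.5.** *Let $g\ge2$, let $W=H_1(\Sigma_g;\mathbb F_2)$, and let $\beta\in W^*$ be nonzero. Then $\psi$ is an isomorphism. Consequently,*

$$
H^{4g-5}(\mathrm{Mod}_g(2);\mathbb Q)\ \cong\ \mathrm{St}^{\mathrm{ns}}(W)\ \cong\ \mathcal F_\beta/\mathrm{Sh}_\beta .
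$$

*The first isomorphism is equivariant for $\mathrm{Sp}(W)$, and the second for the stabilizer of $\beta$. In particular,*

$$
\dim H^{4g-5}(\mathrm{Mod}_g(2);\mathbb Q)=\frac{2^{g^2}}{g}\prod_{k=1}^{g-1}(4^k-1).
$$

*Proof.* By Corollaries III.2 and III.3, it suffices to show that $c(h)$ lies in the image of $s_\beta$ for every frame $h$, whatever its form.

Let $v=v(h)$. Apply Lemma III.4 with $n=2g$ and $I=\{i:\beta(v_i)=1\}$. Over $\mathbb F_2$ the intersection form is determined by interlacing. So $x_i\mapsto v_i$ makes the cyclic word $(AB)$ into a $W$-diagram $D$ with $\alpha(D)=[v]$.

We expand $D$ along two different cuts. A single occurrence of $x_1$ is a cut with form $v_1^*=\beta_h$. The interval $A$ is a cut with form $\beta$. Lemma II.4(b) and Theorem III.1 give

$$
c(h)=\Phi_{\beta_h}[v]=[D]=\Phi_\beta[v].
$$

Thus $s_\beta$ is onto, and $\psi$ is its inverse. The remaining statements follow from Propositions I.3 and II.6. ∎

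**Remarks III.6.** (a) For $g=2$, the coarse moduli space is $\mathcal M_{0,6}$. Its top Betti number is $2\cdot3\cdot4=24$, as the theorem predicts.

(b) The level 2 groups of a surface with one puncture or one boundary component have the same top cohomology as $\mathrm{Mod}_g(2)$, in degrees $4g-3$ and $4g-2$ respectively [BBP, §2]. So the theorem computes these groups as well.

### III.3. Prym curves and spin curves

Let $\mathcal R_g$ be the moduli space of curves with a nontrivial 2-torsion line bundle. Let $\mathcal S_g^+$ and $\mathcal S_g^-$ be the moduli spaces of curves with an even, respectively odd, theta characteristic.

**Corollary III.7.** *For every $g\ge2$,*

$$
H^{4g-5}(\mathcal R_g;\mathbb Q)=H^{4g-5}(\mathcal S_g^+;\mathbb Q)=H^{4g-5}(\mathcal S_g^-;\mathbb Q)=0 .
$$

*Proof.* Put $M=H^{4g-5}(\mathrm{Mod}_g(2);\mathbb Q)$ and $G=\mathrm{Sp}(W)$. The three groups are the spaces of invariants $M^P$, $M^{O^+}$ and $M^{O^-}$. Here $P$ is the stabilizer of $\beta$, and $O^\pm$ is the stabilizer of an even or odd quadratic refinement of $\langle\,,\rangle$.

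The group $P$ is transitive on $\beta$-frames. So all $\beta$-frames have the same image $t$ in the coinvariants $M_P$, and $t$ spans $M_P$. A shuffle relation with lengths $1$ and $g-1$ reads $gt=0$. Hence $M^P\cong M_P=0$, and also $M^G=0$.

Let $Q$ be the set of quadratic refinements. It is a classical fact that $\mathbb Q[Q]\cong\mathbb Q[W^*]$ as $G$-modules, and we recall the argument. The set $Q$ is a torsor under $W^*$. So an element of $G$ has either no fixed point in $Q$, or as many as it has in $W^*$. Both $G$-sets have two orbits, so the average numbers of fixed points agree. The two permutation characters are therefore equal.

It follows that $\dim M^{O^+}+\dim M^{O^-}=\dim M^G+\dim M^P=0$. ∎

Chan, Galatius and Payne [CGP] proved that $H^{4g-6}(\mathcal M_g;\mathbb Q)\ne0$ for $g=3,5$ and $g\ge7$. For these genera, $4g-6$ is thus exactly the last degree in which $\mathcal R_g$ and $\mathcal S_g^\pm$ have rational cohomology.

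## IV. Higher levels

We return to an arbitrary level $\ell$. To show that (1) is strict, we need a way to pass from one genus to the next.

### IV.1. A cobracket

Let $W=W'\oplus W''$ be an orthogonal decomposition into nonzero free submodules. Let $\Gamma$ be a $W$-graph and $T\subset\Gamma$ a connected subgraph with $H_1(T)=W'$. Then $T$ is a $W'$-graph, and $\partial S(T)$ is a circle.

Replacing $S(T)$ by a disc gives a ribbon graph $\Gamma/T$. Its homology is $W/W'\cong W''$, with the intersection form of the complement of $S(T)$ in the closed surface. So $\Gamma/T$ is a $W''$-graph.

For a $W$-diagram $D$, put

$$
\rho_{W'}(D)=[T]\otimes[D/T]\in\mathcal D(W')\otimes\mathcal D(W'')
$$

if some set $T$ of chords spans $W'$ and comes first in the order. Extend this to other orders by the sign rule (R1). Put $\rho_{W'}(D)=0$ if no set of chords spans $W'$. Let $\tau$ denote the exchange of tensor factors.

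**Proposition IV.1.** *The formula $\delta=\rho_{W'}-\tau\rho_{W''}$ defines a linear map*
$$\delta:\mathcal D(W)\to\mathcal D(W')\otimes\mathcal D(W'').$$

*Proof.* Let $E$ be as in (R2), and regard $\partial E$ as a formal sum of diagrams. We compute $\rho_{W'}(\partial E)$.

We may assume that, for some non-loop edge $e$, a set $S$ of chords of $E/e$ spans $W'$. This means that $H_1(S\cup e)=W'$ inside $H_1(E)$. Let $T$ be the set of edges of $E$ which occur in some cycle belonging to $W'$. Then $T=S\cup e$ if $S$ contains a non-loop edge of $E$, and $T=S$ otherwise. The set $T$ does not depend on $e$. There are three cases.

1. *$T$ contains a non-loop edge.* Then it contains at least two, so it has no univalent vertex. The edges $e$ which contribute are exactly the non-loop edges of $T$. Hence $\rho_{W'}(\partial E)=\pm\,\partial T\otimes[E/T]=0$.

2. *$T$ consists of loops and meets both vertices.* In each $E/e$, the word of the subdiagram $T$ has a nonempty proper closed interval. Every term vanishes by Lemma I.4.

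3. *$T$ consists of loops at one vertex $u$.* Then $\rho_{W'}(\partial E)=\pm[T]\otimes\partial(E/T)$. This vanishes by (R2), unless $u$ becomes univalent in $E/T$.

So $\rho_{W'}(\partial E)=0$ unless $E$ consists of a $W'$-diagram $D'$ and a $W''$-diagram $D''$ joined by one edge. The same holds for $\rho_{W''}$.

In that remaining case, $\rho_{W'}(\partial E)$ and $\tau\rho_{W''}(\partial E)$ both equal $\pm[D']\otimes[D'']$. The signs agree, because $D'$ and $D''$ have even numbers of chords. ∎

**Lemma IV.2.** *Let $W''$ have rank 2. Let $h$ be a frame such that $\beta_h$ is nonzero on both $W'$ and $W''$, and such that $h_1$ does not span $W''$. Then*

$$
\delta\,c(h)=\begin{cases}c(h_1,\dots,h_{g-1})\otimes c(h_g)&\text{if }h_g\text{ spans }W'',\\ 0&\text{otherwise.}\end{cases}
$$

*Proof.* Suppose a set $T$ of chords of $C(h)$ spans $W'$ or $W''$. Since $\beta_h=v_1^*$, the set $T$ contains $x_1$.

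If $T$ is not an initial segment, let $x_j$ be the first chord not in $T$. The letters $x_1,\dots,x_{j-1}$ then form a proper closed interval in the word of $T$, so $[T]=0$.

Thus only initial segments contribute. By assumption, none of them spans $W''$. One of them spans $W'$ exactly when $h_g$ spans $W''$. In that case the subdiagram is $C(h_1,\dots,h_{g-1})$. The quotient has two chords, with classes $a_g$ and $b_g$, and so it is $C(h_g)$. ∎

Note also that $c(h)\ne0$ for every frame at every level. Indeed, after reduction modulo a prime, these classes form one $\mathrm{Sp}$-orbit and span a space of positive dimension.

### IV.2. Strictness of the bound

**Theorem IV.3.** *Let $g\ge2$ and $\ell\geq 2$, and let $p$ be a prime dividing $\ell$. Then*
$$\dim H^{4g-5}(\mathrm{Mod}_g(\ell);\mathbb Q)=d_g(p)$$
*if and only if $\ell=2$. For $\ell\ge3$ the dimension is strictly larger.*

*Proof.* The case $\ell=2$ is Theorem III.5.

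**(a) $\ell=p$ is an odd prime.** We show by induction on $g$ that the surjection $\psi$ is not injective. The case $g=2$ is Proposition A.1 below.

Let $g\ge3$. Write $W=W'\oplus W''$ orthogonally, where $W''$ has a frame $(a,b)$. Choose a nonzero form $\beta'$ on $W'$. By induction, $s_{\beta'}$ is not onto. By Corollary III.2, there is a frame $h'$ of $W'$ with

$$
r'=c(h')-\Phi_{\beta'}[v(h')]\ne0 .
$$

Extend $\beta'$ to $\beta\in W^*$ by $\beta(a)=1$ and $\beta(b)=0$. Put $h=(h',(a,b))$ and

$$
r=c(h)-\Phi_\beta[v(h)].
$$

By Corollary III.3, $\psi(r)=0$. We claim that $\delta r=r'\otimes c(a,b)$, which implies $r\ne0$.

Lemma IV.2 gives $\delta c(h)=c(h')\otimes c(a,b)$.

The element $\Phi_\beta[v(h)]$ is a signed sum of classes $c(k)$. Here $k$ runs over the $\beta$-frames whose flag is spanned by a reordering of $v(h)$. Only one vector of $v(h)$ lies in $W''$, so $k_1$ never spans $W''$. By Lemma IV.2, only the reorderings with $V_{2g-2}=W'$ contribute to $\delta$.

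In these reorderings the vectors of $v(h')$ come first. The radical of $V_{2g-1}$ is spanned by $a$ if the last two vectors keep their order, and by $b$ otherwise. Genericity forces the first alternative, and then $k_g=(a,b)$. So the contributing reorderings correspond, with their signs, to the $\beta'$-generic reorderings of $v(h')$. Hence

$$
\delta\,\Phi_\beta[v(h)]=\Phi_{\beta'}[v(h')]\otimes c(a,b),
$$

and the claim follows.

**(b) $\ell=4$.** Take a frame $h$. Let $W''$ be the span of $h_g$ and $W'$ its orthogonal complement. Consider the isometry

$$
\sigma(z)=z+2\langle a_1+a_g,z\rangle(a_1+a_g).
$$

It is the identity modulo 2. So $c(h)$ and $c(\sigma h)$ have the same image in $\mathcal D(W/2W)$, and both frames satisfy the hypotheses of Lemma IV.2.

Since $\sigma(b_g)\notin W''$, we get $\delta c(\sigma h)=0$, whereas $\delta c(h)\ne0$. Thus the surjection $\mathcal D(W)\to\mathcal D(W/2W)$ is not injective.

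**(c) General $\ell\geq3$.** The dimension at level $\ell$ is at least the dimension at any level dividing $\ell$. If $p$ is odd, apply (a). If $p=2$ and $4\mid\ell$, apply (b). Otherwise $\ell$ has an odd prime factor $q$, and $d_g(q)>d_g(2)$. ∎

## Appendix A. The boundary complex in genus two

**Proposition A.1.** *For every odd prime $p$, we have $\dim H^3(\mathrm{Mod}_2(p);\mathbb Q)>d_2(p)$.*

*Proof.* Let $\overline{\mathcal M}$ be the normalization of the stack $\overline{\mathcal M}_2$ in the level cover $\mathcal M_2(p)$.

A multicurve on $\Sigma_2$ has at most three nonseparating components. Their Dehn twists give independent commuting elements of order $p$ in $\mathrm{Sp}_4(\mathbb F_p)$, while a separating twist gives the identity. So $\overline{\mathcal M}$ is obtained locally by taking $p$-th roots of the smoothing parameters of the nonseparating nodes. It is therefore smooth and proper, and its boundary has normal crossings.

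The dual complex $\Delta$ of the boundary is the quotient of the curve complex by $\mathrm{Mod}_2(p)$. No element of this group permutes the components of a multicurve nontrivially, since they have distinct homology classes modulo $p$, even up to sign. Thus $\Delta$ is a connected 2-dimensional cell complex, with one cell for each orbit of multicurves.

By Deligne's description of the weight filtration ([De, §3.2]; see [CGP] for stacks), the weight 6 quotient of $H^3(\mathcal M_2(p);\mathbb Q)$ is $H_2(\Delta;\mathbb Q)$. If $f_i$ is the number of $i$-cells of $\Delta$, it follows that

$$
\dim H^3(\mathrm{Mod}_2(p);\mathbb Q)\ \ge\ f_2-f_1+f_0-1 . \tag{4}
$$

We count cells by their homological invariants. A nonseparating curve gives a nonzero vector of $\mathbb F_p^4$ up to sign. A separating curve gives an unordered splitting into two orthogonal planes. The six topological types are listed below, with $N=p^4-1$. The group $\mathrm{Sp}_4(\mathbb F_p)$ is transitive on the invariants in each row, so all of them occur.

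| cell | invariant | number of invariants |
|---|---|---|
| vertex | $\pm a$ | $N/2$ |
| vertex | a splitting | $p^2(p^2+1)/2$ |
| edge | $\{\pm a,\pm b\}$, independent and orthogonal | $N(p^3-p)/8$ |
| edge | a splitting, with $\pm a$ in one plane | $Np^2/2$ |
| triangle | $\{\pm a,\pm b,\pm(a+b)\}$, with $a,b$ as above | $N(p^3-p)/12$ |
| triangle | a splitting, with a nonzero vector up to sign in each plane | $Np^2(p^2-1)/8$ |

These numbers bound $f_0$ and $f_2$ from below. They give $f_1$ exactly, because for both types of edge the stabilizer of the multicurve maps onto the stabilizer of its invariant:

- For the first type, the stabilizer of the invariant is generated by the signed permutations of the two handles and the transvections along $a$, $b$ and $a+b$.
- For the second type, it is generated by $-1$ and the transvection along $a$ on the first plane, together with $\mathrm{SL}_2(\mathbb F_p)$ on the second plane.

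All these generators are induced by mapping classes preserving the multicurve.

Substituting in (4) and subtracting $d_2(p)=p^4(p^2-1)/2$, we obtain

$$
\dim H^3(\mathrm{Mod}_2(p);\mathbb Q)-d_2(p)\ \ge\ \frac{N}{24}\Big((p^2-1)(3p^2-p-12)-12(p^2-2)\Big).
$$

For $p\ge3$ we have $3p^2-p-12\ge12$. So the right-hand side is at least $N/2>0$. ∎

## References

[Be] O. Bergvall, *Equivariant cohomology of moduli spaces of genus three curves with level two structure*, arXiv:1704.04172.

[BBP] T. Brendle, N. Broaddus, A. Putman, *The high-dimensional cohomology of the moduli space of curves with level structures II: punctures and boundary*, arXiv:2003.10913.

[Br] N. Broaddus, *Homology of the curve complex and the Steinberg module of the mapping class group*, Duke Math. J. 161 (2012); arXiv:0711.0011.

[Bn] K. S. Brown, *Buildings*, Springer, 1989.

[CGP] M. Chan, S. Galatius, S. Payne, *Tropical curves, graph complexes, and top weight cohomology of $\mathcal M_g$*, J. Amer. Math. Soc. 34 (2021); arXiv:1805.10186.

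[CFP] T. Church, B. Farb, A. Putman, *The rational cohomology of the mapping class group vanishes in its virtual cohomological dimension*, Int. Math. Res. Not. (2012); arXiv:1108.0622.

[De] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971).

[FP] N. Fullarton, A. Putman, *The high-dimensional cohomology of the moduli space of curves with level structures*, J. Eur. Math. Soc. 22 (2020); arXiv:1610.03768.

[Ha] J. Harer, *The virtual cohomological dimension of the mapping class group of an orientable surface*, Invent. Math. 84 (1986).

[LS] R. Lee, R. H. Szczarba, *On the homology and cohomology of congruence subgroups*, Invent. Math. 33 (1976).

[MSS] S. Morita, T. Sakasai, M. Suzuki, *Abelianizations of derivation Lie algebras of the free associative algebra and the free Lie algebra*, Duke Math. J. 162 (2013).

[Re] C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.
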